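# Corrections to Gross-Pitaevskii Theory for Trapped One-Dimensional Bosons, Uniformly in Particle Number and Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons with a repulsive contact interaction of strength $c$ in a one-dimensional harmonic trap. We prove that the ground state energy is the Gross-Pitaevskii energy plus the Bogoliubov energy of the trapped condensate, up to a remainder of at most $C(\mu/N)\ln^5N$ times the Bogoliubov term. Here $\mu$ is the chemical potential in trap units, and one constant $C$ serves for all $N\ge2$ and $c>0$. The exact and mean field densities agree on smooth observables to the same relative accuracy. It follows that the effective coupling is linear in $1/N$ to leading order, as observed in exact diagonalization, and we determine its slope.

## I. Introduction

Bose gases in elongated traps [1] realize the Lieb-Liniger model [2] in a harmonic potential. Haugset and Haugerud [3] diagonalized this Hamiltonian in a truncated basis for $N=10$–$40$ and found the ground state close to the Gross-Pitaevskii (GP) prediction. They absorbed the energy difference into an effective coupling, which appeared to be linear in $1/N$.

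The regimes of the trapped gas were later identified in [4], and Lieb, Seiringer and Yngvason [5] proved the leading asymptotics of energy and density in each of them. Corrections have been computed within the local density approximation [6]. The Bogoliubov correction is rigorous in the mean field limit [7,8], where the full $1/N$ expansion is known [9]. Those theorems exclude the contact interaction and keep the mean field coupling fixed. The three-dimensional results [10] also keep the GP coupling fixed.

Here we obtain the second term of the energy with an error bound uniform in both parameters. Let $E_N,\rho$ be the exact ground state energy and density, and $E_{GP},n$ the GP quantities. Let $E_B$ be the Bogoliubov energy (3.7), $\mu$ the GP chemical potential, and $R=\sqrt{2\mu}$. We prove

$$
|E_N-E_{GP}-E_B|\le C\,|E_B|\,\frac{\mu\ln^5N}{N},\qquad
\frac1N\Big|\int F(x/R)(\rho-n)\,dx\Big|\le C\|F\|_{C^2}\frac{\mu\ln^5N}{N}.
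$$

Since $\mu$ is of order $1+(Nc)^{2/3}$, the relative errors vanish as $N\to\infty$ whenever $c\ll N^{1/2}(\ln N)^{-15/2}$. Up to the logarithm, this is the whole range in which GP theory holds [4,5]. For $Nc\ge1$ the energy remainder is $O(Nc^2\ln^5N)$. Apart from the logarithm, this is the size of the third term, $\frac12(\frac16-\frac1{\pi^2})Nc^2$, for the homogeneous gas [11].

The lower bound on the energy combines two familiar tools, coupling constant integration of the density response [12] and the third moment sum rule [13]. It needs no information about condensation.

Section II derives exact many-body inequalities, and Section III sets up the mean field and Bogoliubov theory. The results are proved in Section IV and discussed in Section V. Two appendices contain the one-particle estimates.

## II. Many-body description

We use oscillator units. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds with universal constants, and $\|\cdot\|$ is the $L^2$ norm. Consider

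$$
H=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+v(x_i)\Big]+\kappa\sum_{i<j}\delta(x_i-x_j),\qquad\kappa\ge0, \tag{2.1}
$$

where $v-x^2/2$ is $C^2$ and bounded together with its first two derivatives. The physical case is $v=x^2/2$, $\kappa=c$. The coupling of [3] is $g=c/2$.

The ground state $\Psi$ is unique and positive, and it is also the lowest state without the Bose constraint. Let $\mathcal H$ be $H$ minus its ground state energy. Let $\rho$ be the density, $t$ the kinetic energy density, and $\rho_2(x)$ the pair density at coinciding points.

*Tail of the density.* Let $\mu_N$ be the difference between the ground state energies of $N$ and $N-1$ particles. Test $\mathcal H$ on $\vartheta(x_1)\Psi$ and drop the interactions of the first particle, as in [14]. This gives $\int\rho\,\vartheta^2(v-\mu_N)\le\frac12\int\rho\,\vartheta'^2$. Taking truncations of $\vartheta=e^{x^2/4}$, we get

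$$
\int\rho\,e^{x^2/2}\le N\exp\big[C(1+\|v-x^2/2\|_\infty+\max(\mu_N,0))\big]. \tag{2.2}
$$

*Density response.* For $\hat\rho(h)=\sum_ih(x_i)$ and $s>0$, put

$$
\chi(h;s)=2\big\langle\hat\rho(h)\Psi,\ \mathcal H(\mathcal H^2+s^2)^{-1}\hat\rho(h)\Psi\big\rangle . \tag{2.3}
$$

Then $\pi^{-1}\int_0^\infty\chi(h;s)\,ds$ is the variance of $\hat\rho(h)$.

*Third moment.* Let $\xi=p'$ be real, smooth and compactly supported. Move every particle by the map $T(x)=x+\tau\xi(x)$. The unitarily transformed state $\Psi_\tau$ has energy

$$
\int\Big[\frac{t-\rho''/8}{T'^2}+\frac{\kappa\rho_2}{2T'}+\frac{\rho\,T''^2}{8T'^4}+\rho\,v(T)\Big]dx, \tag{2.4}
$$

with $\rho''$ a distribution. The first derivative vanishes at $\tau=0$. Hence the pressure $\Pi=2t-\rho''/4+\kappa\rho_2/2$ satisfies $\Pi'=-\rho v'$. It vanishes at $\pm\infty$, because $t,\rho,\rho_2$ are integrable. The second derivative is

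$$
B(\xi)=\int\Big[\tfrac14\rho|\xi''|^2+\big(3\Pi-\tfrac12\kappa\rho_2\big)|\xi'|^2+\rho v''|\xi|^2\Big].
$$

The form of $\mathcal H$ has the same value on $\Psi_\tau-\Psi$ as on $\Psi_\tau$, and $(\Psi_\tau-\Psi)/\tau\to\mathcal H\hat\rho(p)\Psi$ in norm. By lower semicontinuity, the third moment of $\mathcal H$ in $\hat\rho(p)\Psi$ is at most $B(\xi)/2$. The first moment is $\frac12\int\rho\,\xi^2$. Completing a square in (2.3) therefore gives

$$
\chi(h;s)\ge2\,\mathrm{Re}\!\int\rho\,\bar\xi h'-B(\xi)-s^2\!\int\rho|\xi|^2 . \tag{2.5}
$$

This extends to complex functions by adding real and imaginary parts. By (2.2) and cutoffs, it also holds if $\xi,\xi',\xi''$ grow polynomially.

*Pair density.* Let $\theta=\vartheta^2$, with $\vartheta=1$ or $\vartheta\in C_c^\infty$ real, and define $\mathrm{tr}\,\theta\chi=\int\frac{dk}{2\pi}\chi(\vartheta e^{ikx};s)$. Put $K=k^4/4+s^2$. Then $\int_0^\infty(k^2/K)\,ds=\pi$ and $\int\frac{dk}{2\pi}k^2/K=s^{-1/2}$. Since $\Psi\in H^1$, Fourier inversion gives

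$$
\pi\!\int\theta(\rho_2-\rho^2)=\lim_{\epsilon\to0}\int\frac{dk}{2\pi}e^{-\epsilon k^2}\!\int_0^\infty\!\Big[\chi(\vartheta e^{ikx};s)-\frac{k^2}{K}\int\theta\rho\Big]ds .
$$

Fix $S\ge1$. For $s>S$ use (2.5) with $h=\vartheta e^{ikx}$ and $\xi=h'/K$. The bracket is then at least

$$
-K^{-2}\Big[B(h')-\tfrac14k^4\!\int\rho|h'|^2\Big]\ge-C_\theta(1+k^4)K^{-2}.
$$

For $s<S$ use monotone convergence. The result is

$$
\pi\!\int\theta(\rho_2-\rho^2)\ge\int_0^S\Big[\mathrm{tr}\,\theta\chi-s^{-1/2}\!\int\theta\rho\Big]ds-C_\theta S^{-1/2}. \tag{2.6}
$$

For $\theta=1$ we have $C_\theta\lesssim\int\rho\,(|xv'|+|v''|)$.

*Trial kernels.* Suppose $p$ depends linearly on $h$, with $p^{(j)}(x)=\int k_j(x,y)h(y)\,dy$ for $j=1,2,3$. Write $\|k_j\|_\theta^2=\int\theta(y)k_j(x,y)^2dy$. Then

$$
\mathrm{tr}\,\theta\chi\ge\int\Big\{\rho\Big[2\partial_y\big(\theta(y)k_1\big)\big|_{y=x}-(s^2+v'')\|k_1\|_\theta^2-\tfrac14\|k_3\|_\theta^2\Big]-\big(3\Pi-\tfrac12\kappa\rho_2\big)\|k_2\|_\theta^2\Big\}dx. \tag{2.7}
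$$

To see this, apply (2.5) to $h_z=\vartheta\,\zeta(\cdot-z)$, where $\zeta$ is an even mollifier. Plancherel's theorem gives $\int\chi(h_z;s)\,dz\le\mathrm{tr}\,\theta\chi$. Now shrink $\zeta$, using Fatou's lemma for the $\rho_2$ term and dominated convergence for the rest. Domination follows from (2.2): our kernels $k_1$ are $C^1$ in $y$, and their $C^1$ norms on $|y-x|\le1$, as well as the $\|k_j\|$, grow at most exponentially in $x$.

The right side of (2.7) is linear in $\rho$ and $\rho_2$, and involves no other property of $\Psi$.

## III. Mean field and Bogoliubov approximation

Let $\phi>0$ minimize $\int(\frac12\phi'^2+\frac12x^2\phi^2+\frac c2\phi^4)$ subject to $\int\phi^2=N$. Put $n=\phi^2$ and $W=cn$. The GP equation and energy are

$$
L\phi=0,\qquad L=-\tfrac12\partial^2+\tfrac12x^2+W-\mu\ge0,\qquad E_{GP}=N\mu-\tfrac c2\|n\|^2 . \tag{3.1}
$$

We use the lengths

$$
R=\sqrt{2\mu}\ge1,\qquad X=R+|x|,\qquad\sigma=\big(|x^2-R^2|+R^{2/3}\big)^{1/2}. \tag{3.2}
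$$

Appendix A shows that

$$
\begin{gathered}
R^3\asymp1+Nc,\qquad\|n\|^2\asymp N^2/R,\\
W\le\mu,\qquad W\lesssim R\sigma,\qquad|W'|\le2|x|,\qquad|W''|\lesssim R^2 .
\end{gathered}\tag{3.3}
$$

It also shows that the excited levels $\varepsilon_j$ and normalized orbitals $u_j$ of $L$, $j\ge1$, obey

$$
\varepsilon_1\gtrsim R^{-2},\qquad\sum_{\varepsilon_j\le E}u_j(x)^2\lesssim\sqrt E,\qquad\#\{\varepsilon_j\le E\}\lesssim\sqrt E\,(R+\sqrt E). \tag{3.4}
$$

The argument for (2.2), applied to (3.1), gives $\int ne^{x^2/2}\le Ne^{CR^2}$.

*Response operators.* For $0\le\lambda\le1$, the function $\phi$ is also the GP minimizer for the potential $v_\lambda=x^2/2+(1-\lambda)W$ and coupling $\lambda c$. Define operators on $L^2(dx)$ by

$$
\chi_0(s)=2\phi L(L^2+s^2)^{-1}\phi,\qquad\chi_\lambda=\chi_0(1+\lambda c\chi_0)^{-1}. \tag{3.5}
$$

Then $0\le c\chi_0\le\mu/s$, and (3.4) gives $\mathrm{tr}\,\chi_0\lesssim Ns^{-1/2}$.

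The vector $(L-k^2/2)\phi e^{ikx}=-ik\phi'e^{ikx}$ is orthogonal to $\phi e^{ikx}$. Applying the resolvent identity twice shows that the form of $\chi_0$ on $e^{ikx}$ differs from $Nk^2/K$ by at most $2k^2\|\phi'\|^2/(sK)$. Its integral over all $s$ is $\pi(N-|\int ne^{ikx}|^2/N)$. Since $\|\phi'\|^2\le NR^2$,

$$
\int_0^S\big[\mathrm{tr}\,\chi_0-Ns^{-1/2}\big]ds=-\frac\pi N\|n\|^2+O(NR^2S^{-1/2}). \tag{3.6}
$$

*Bogoliubov energy.* We define

$$
E_B=-\frac c{2N}\|n\|^2+\frac1{2\pi}\int_0^\infty\mathrm{tr}\big[\ln(1+c\chi_0)-c\chi_0\big]ds . \tag{3.7}
$$

It is negative and depends only on $Nc$.

The second term is the usual zero-point energy. On the Fock space over the orthogonal complement of $\phi$, let

$$
H_B=d\Gamma(L+W)+\tfrac12\int W(a_x^{\dagger2}+a_x^2)\,dx .
$$

Restrict it to the first $J$ orbitals, with compressed matrices $L_J,W_J$, and put $\mathcal A=[L_J^{1/2}(L_J+2W_J)L_J^{1/2}]^{1/2}$. The ground state energy is then $e_J=\frac12\mathrm{tr}(\mathcal A-L_J-W_J)$. For the truncated response, $\det(1+c\chi_0)=\det(\mathcal A^2+s^2)/\det(L_J^2+s^2)$. Integration in $s$ and monotone convergence identify $\lim_Je_J$ with the second term of (3.7).

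The size of $E_B$ is

$$
|E_B|\asymp NcR. \tag{3.8}
$$

For the upper bound, the integrand in (3.7) is $O(cNs^{-1/2}\min(1,\mu/s))$. For bounded $R$, the first term gives the lower bound. For large $R$, squeeze every odd oscillator orbital below $\mu$ to $\langle(a+a^\dagger)^2\rangle=1/3$. This gives $\langle H_B\rangle=-\frac13\sum_{k\ \mathrm{odd}}(\mu-k-\frac12)_+$, whose modulus is $\asymp R^4\asymp NcR$.

*Optimal displacement.* For real $h$ put

$$
h_*=(1+\lambda c\chi_0)^{-1}h,\qquad\phi p=(L^2+s^2)^{-1}\phi h_*,\qquad\phi q=L\phi p. \tag{3.9}
$$

Then $\chi_\lambda h=2nq$ and $h-h_*=2\lambda Wq$.

With $(\rho,\rho_2,t,v,\kappa)$ replaced by $(n,n^2,\phi'^2/2,v_\lambda,\lambda c)$, expression (2.4) becomes the GP energy of the displaced orbital. Thus $B(p')$ becomes $2\langle\phi q,(L+2\lambda W)\phi q\rangle$, and the right side of (2.5) becomes $\langle h,\chi_\lambda h\rangle$. Consequently, for these data and the kernels of (3.9), the right side of (2.7) with $\theta=1$ equals $\mathrm{tr}\,\chi_\lambda$.

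For the same kernels, let $A_j(x)=\int_0^S\|k_j(x,\cdot)\|^2ds$ and

$$
\Xi(x)=\int_0^S\Big[2\partial_yk_1(x,x)-s^2\|k_1\|^2-\tfrac14\|k_3\|^2-s^{-1/2}\Big]ds-v_\lambda''A_1-3v_\lambda'\int_0^xA_2 .
$$

Put $\alpha=(\lambda+R^{-4})^{-1/2}$. Appendix B proves, for $S\ge2$,

$$
|\Xi|\lesssim\alpha X\ln(SX),\qquad A_1\lesssim\alpha R,\qquad A_2\lesssim\frac\alpha\sigma,\qquad|A_2'|\lesssim\alpha\sqrt{X/\sigma}+\ln S . \tag{3.10}
$$

## IV. Results

Write $\ell=\ln N$.

**Theorem.** There is a constant $C$ such that, for all $N\ge2$ and $c>0$,

$$
-CcR^3\ell^5\le E_N-E_{GP}-E_B\le CcR^3\ell^2 . \tag{4.1}
$$

For every real $F\in C^2$ with $|F|,|F'|,|F''|\le1$,

$$
\Big|\int F(x/R)(\rho-n)\,dx\Big|\le CR^2\ell^5 . \tag{4.2}
$$

By (3.8), these imply the bounds in the Introduction.

If $c>R$, then (3.3) gives $N\lesssim R^2$. Each of $E_N,E_{GP},|E_B|$ is then $O(R^4)=O(cR^3)$, and the theorem is immediate. We therefore assume $c\le R$, which implies $R^2\lesssim N$.

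### A. Ground state energy

*Coupling constant integration.* For later use we include a potential $f(x)=cRF(x/R)$. Let $E(\lambda)$ be the ground state energy of (2.1) with $v=v_\lambda+\lambda f$ and $\kappa=\lambda c$. In this subsection $\rho$ belongs to that Hamiltonian, and $\delta\rho=\rho-n$. We have $E(0)=N\mu$ and

$$
E'(\lambda)=-\tfrac c2\|n\|^2+\tfrac c2\|\delta\rho\|^2+\tfrac c2\int(\rho_2-\rho^2)+\int f\rho . \tag{4.3}
$$

Adding one particle in the orbital $\phi/\sqrt N$ shows that $\mu_N\le2\mu+\|f\|_\infty\lesssim R^2$. By (2.2) and Jensen's inequality, with $R_1=C_1R\sqrt\ell$ and $C_1$ large,

$$
\int(\rho+n)x^2\lesssim NR^2,\qquad\int_{|x|>R_1}(\rho+n)X^2\lesssim1 . \tag{4.4}
$$

In particular $\|\Pi\|_\infty\le\int\rho|v'|\lesssim NR$. Also $\|v''\|_\infty\lesssim R^2$.

*A preliminary local bound.* For every compactly supported Lipschitz function $\theta\ge0$,

$$
\int\theta(\rho_2-\rho^2)\ge-C\|\rho\|\big(R\|\theta\|+\|\theta'\|\big)-CN\|\theta\|_1 . \tag{4.5}
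$$

By approximation we may take $\theta=\vartheta^2$ with $\vartheta\in C_c^\infty$. In (2.6) use $\mathrm{tr}\,\theta\chi\ge0$ for $s<R^2$. For $s>R^2$ use (2.7) with $p=P_s*h$, where $\hat P_s=1/K$, and drop the positive $\rho_2$ term.

The first term in the bracket of (2.7) is then $2s^{-1/2}\theta$. The even kernel $s^2P_s'^2+\frac14P_s'''^2$ has mass $s^{-1/2}$. By scaling, its Fourier transform differs from this mass by $O(s^{-1/2}\min(1,k^2/s))$. The $s$ integral of that difference is $O(|k|)$, which produces $\|\rho\|\|\theta'\|$. The remaining terms are controlled by $\|P_s''\|^2\lesssim s^{-3/2}$ and $\|P_s'\|^2\lesssim s^{-5/2}$. Letting $S\to\infty$ proves (4.5).

*Lower bound.* Now use (2.6) and (2.7) with $\theta=1$, $S=N^2$ and the kernels of (3.9). Subtract the value of (2.7) at the GP data. Since $\int\Pi A_2=\int\rho v'\int_0^xA_2$ and $\int\delta\rho=0$,

$$
\begin{aligned}
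\pi\int(\rho_2-\rho^2)\ge{}&\int_0^S\big[\mathrm{tr}\,\chi_\lambda-Ns^{-1/2}\big]ds+\int\Xi\,\delta\rho\\
&-\lambda\int\rho\Big(f''A_1+3f'\!\int_0^xA_2\Big)+\frac\kappa2\int(\rho_2-n^2)A_2-CR^2 .
\end{aligned}\tag{4.6}
$$

We estimate the four integrals in order.

1. By $\chi_\lambda\le\chi_0$ and (3.6), the first is at least $\int_0^\infty\mathrm{tr}(\chi_\lambda-\chi_0)\,ds-\pi\|n\|^2/N-CR^2$.

2. Split the second at $|x|=R_1$. By (3.10) and (4.4), its modulus is $\lesssim\alpha\ell^{7/4}(R^{3/2}\|\delta\rho\|+1)$.

3. We have $|f'|\le c$, $|f''|\le c/R$ and $|\int_0^x\sigma^{-1}|\lesssim\ln(2X/R)$. So the third is $O(\alpha Nc)=O(\alpha R^3)$.

4. Let $\theta$ be $A_2$ times a cutoff that falls linearly from 1 at $|x|=R_1$ to 0 at $|x|=2R_1$. Since $\rho_2\ge0$ and $\rho^2-n^2\ge2n\,\delta\rho$, the fourth is at least
$$
\frac\kappa2\int\theta(\rho_2-\rho^2)+\lambda\int\theta W\delta\rho-\int_{|x|>R_1}nWA_2 .
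$$
By (3.3) and (3.10), $WA_2\lesssim\alpha R$, $\|\theta\|_1\lesssim\alpha\ell$ and $R\|\theta\|+\|\theta'\|\lesssim\alpha R^{1/2}\ell^{5/4}$. Apply (4.5), with $\|\rho\|\lesssim NR^{-1/2}+\|\delta\rho\|$ and $c\le R$. The expression is at least $-C\alpha\ell^{5/4}(R^3+R^{3/2}\|\delta\rho\|)$.

Finally, $|\int f\delta\rho|\lesssim cR(R_1^{1/2}\|\delta\rho\|+1)$. Insert these bounds in (4.3). The positive term $\frac c2\|\delta\rho\|^2$ absorbs all terms linear in $\|\delta\rho\|$, leaving

$$
E'(\lambda)\ge-\frac c2\|n\|^2-\frac c{2N}\|n\|^2+\frac c{2\pi}\int_0^\infty\mathrm{tr}(\chi_\lambda-\chi_0)\,ds+\int fn-CcR^3\alpha^2\ell^{7/2}.
$$

Since $\int_0^1\alpha^2d\lambda=\ln(1+R^4)\lesssim\ell$, integration gives

$$
E(1)\ge E_{GP}+E_B+\int fn-CcR^3\ell^5 . \tag{4.7}
$$

The choice $F=0$ is the lower bound in (4.1).

*Upper bound.* Let $\Omega$ be the Gaussian ground state of $H_B$ on $J$ orbitals, and let $\mathcal N$ count the excitations. With $\Sigma=L_J^{1/2}\mathcal A^{-1}L_J^{1/2}$, the normal and anomalous density matrices are

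$$
\gamma=\tfrac14(\Sigma+\Sigma^{-1}-2),\qquad\beta=\tfrac14(\Sigma-\Sigma^{-1}).
$$

Operator monotonicity of the square root gives $1\le\Sigma^{-1}\le1+\Gamma$, where $\Gamma=(1+2\mu/L_J)^{1/2}-1$. Hence $0\le\gamma\le-\beta\le\Gamma/2$, and Wick's rule gives $\|a_x^2\Omega\|\le\Gamma(x,x)$.

On a dyadic shell $\varepsilon_j\asymp E$, the eigenvalues of $\Gamma$ are $\lesssim\min(R/\sqrt E,R^2/E)$. By the min-max principle, the corresponding eigenvalues of $\gamma$ are $\lesssim\min(R/\sqrt E,R^4/E^2)$. By (3.4), the density of the shell has $L^2$ norm $\lesssim\sqrt{RE}+E^{3/4}$. Summing over shells, uniformly in $J$,

$$
\sup_x\|a_x^2\Omega\|\lesssim R\ell,\qquad\int\|a_x^2\Omega\|^2dx\lesssim R^3\ell^2,\qquad\|(\mathcal N+1)\Omega\|\lesssim1+\mathrm{tr}\,\gamma\lesssim R^2\ell . \tag{4.8}
$$

If $\mathrm{tr}\,\gamma>N/2$, then $N\lesssim R^2\ell$ and $|E_B|\lesssim cR^3\ell$. In that case the product state bound $E_N\le E_{GP}$ suffices.

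Otherwise $\Omega_N=\mathbf 1_{\mathcal N\le N}\Omega$ has squared norm at least $1/2$. Place the remaining particles in $u_0=\phi/\sqrt N$, as in [8]. Terms odd in $a,a^\dagger$ have zero expectation. The even part of $H-E_{GP}$ is

$$
\begin{aligned}
H_B&-\frac c{2N}\|n\|^2+\frac c2(\mathcal N^2+\mathcal N)\int u_0^4-2c\,\mathcal N\!\int u_0^2a_x^\dagger a_x+\frac c2\int a_x^{\dagger2}a_x^2\\
&+\frac1{2N}\int W\Big[a_x^{\dagger2}\Big(\sqrt{(N-\mathcal N)(N-\mathcal N-1)}-N\Big)+\mathrm{h.c.}\Big].
\end{aligned}
$$

The fourth term is negative. The third and fifth have expectations $O(cR^3\ell^2)$, by (4.8) and $\int u_0^4\lesssim1/R$.

The round bracket in the last term is $O(\mathcal N+1)$. Also, $\langle\Omega_N,(H_B-e_J)\Omega_N\rangle$ consists only of pair terms that cross the cutoff, and $\mathbf 1_{\mathcal N\ge N-1}\le(\mathcal N+1)/N$. Both contributions are therefore bounded by

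$$
\frac CN\,\|(\mathcal N+1)\Omega\|\int W\|a_x^2\Omega\|\,dx\lesssim cR^3\ell^2 .
$$

Letting $J\to\infty$ completes the proof of (4.1).

### B. Ground state density

Let $\rho$ again be the density of the physical ground state. Using that state as a trial state gives $E(1)\le E_N+\int f\rho$. Together with (4.7) and the upper bound in (4.1), this yields

$$
cR\int F(x/R)(\rho-n)\,dx\ge-CcR^3\ell^5 .
$$

Replacing $F$ by $-F$ proves (4.2). ∎

### C. Effective coupling

Following [3], let $c_{\rm eff}=(1-\eta)c$ be the coupling at which the GP energy equals $E_N$. Put $U=\frac c2\|n\|^2$ and $\Delta=(E_{GP}-E_N)/U$.

Using $n$ as a trial density gives $\eta\le\Delta$. Conversely, the GP functional at coupling $c$ and density $\tilde n$ is at least $E_{GP}+\frac c2\|\tilde n-n\|^2$. Subtracting $\frac12\eta c\|\tilde n\|^2$ and minimizing gives $\Delta\le\eta/(1-\eta)$. Thus $|\eta-\Delta|\le\min(\Delta,\Delta^2)$, and (4.1) implies

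$$
\frac{c_{\rm eff}}c=1-\frac{\Theta(Nc)}N+O\Big(\frac{\mu^2\ln^5N}{N^2}\Big),\qquad\Theta=\frac{2Nc\,|E_B|}{\int W^2}\asymp1+(Nc)^{2/3}, \tag{4.9}
$$

uniformly in $N$ and $c$.

## V. Discussion and Conclusion

Bogoliubov theory gives the error of the GP energy from the nearly ideal gas through the Thomas-Fermi regime. Up to logarithms, the expansion parameter is $\mu/N$. For $Nc\ge1$ this is comparable to the square root of the Lieb-Liniger parameter $c/n(0)$. Equation (4.9) proves the linear dependence on $1/N$ found numerically in [3] for the one-dimensional energy, and shows how far in coupling it extends.

We have not evaluated the universal constant, so the theorem does not supply numerical error bars at $N=10$–$40$. The homogeneous gas suggests that the power $Nc^2$ in the remainder is optimal, but we have not proved a matching bound in the trap. The density estimate concerns smooth observables and does not cover the core density at a single point. Attractive couplings, excitation energies and two dimensions are not treated.

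## Appendix A: The Gross-Pitaevskii profile

We use the standard facts that $\phi$ is smooth, even and decreasing in $|x|$, and that $b=-\phi'/\phi$ satisfies $b/x\to1$ at infinity. By symmetry take $x\ge0$. Put $m=b'+W$. The GP equation gives

$$
m+W=b^2+R^2-x^2,\qquad W'=-2bW,\qquad m'=2(bm-x). \tag{A1}
$$

Hence $m=(2/n)\int_x^\infty yn(y)\,dy>0$, and both $m$ and $b'$ tend to 1 at infinity. Since $b'(0)\ge0$, we have $W\le\mu$ and $\mu\le m(0)\le2\mu$.

*Logarithmic concavity.* Differentiation gives

$$
b'''=2bb''+2b'(b'+2W)-2-8b^2W. \tag{A2}
$$

At a minimum of $b'$ we get $b'(b'+2W)\ge1$, where $b'+2W=m+W>0$. Therefore $b'\ge1/(4\mu)$ everywhere.

*The product $bm$.* The functions $w=bm-x$ and $\tilde w=bm-x/2$ vanish at 0. With $V=2m+4b'+2W>0$, they satisfy

$$
w''-2bw'=Vw+2xW,\qquad\tilde w''-2b\tilde w'=V\tilde w-3xb'-b .
$$

So $w$ has no positive local maximum, and $\tilde w$ has no negative local minimum. Since $w=m'/2$ with $m$ bounded, and $\tilde w\to\infty$, we obtain

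$$
x/2\le bm\le x,\qquad-x\le m'\le0,\qquad m\ge\max(1,\mu-x^2/2). \tag{A3}
$$

*Upper bound on $b'$.* At an interior maximum of $\ln(b'm^2)$, equations (A1) and (A2) give

$$
6b'+4W\le\frac{2+8b^2W}{b'}+\frac{6m'^2}{m^2}+\frac4m .
$$

With (A3) this implies $4b'm^2\le6m+14x^2$. For $x\ge2R$ we have $b^2\ge3x^2/4$, so $b'\le m\le2/\sqrt3$. Hence $b'\lesssim R^2/m^2$ everywhere.

*Length scales.* At $x=R$, (A1) and (A3) give $\frac12R^{2/3}\le m(R)\le R^{2/3}$. Put $\Lambda=|b|+1/R$. The same equations and the monotonicity of $b$ and $m$ give

$$
\Lambda\asymp X/m\lesssim\sigma,\qquad m\asymp\sigma^2\ \ (x\le R),\qquad b\asymp\Lambda\asymp\sigma\ \ (x\ge R). \tag{A4}
$$

Since $W''=W(4b^2-2b')$, we also have

$$
b'\lesssim\min(m,\Lambda^2),\qquad b'^2+|v_\lambda''|\lesssim m\Lambda^2,\qquad|v_\lambda'|\le3x. \tag{A5}
$$

The bounds on $W,W',W''$ in (3.3) follow, using for $W''$ that $x^2W$ decreases beyond $2R$. Moreover $n\asymp n(0)$ for $x\le R/2$, and $n$ decays at a rate $\gtrsim1$ beyond $R$. Thus $n(0)\asymp N/R$. Together with $W(0)=\mu-O(R^{-2})$, this gives the rest of (3.3).

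*Spectrum of $L$.* With $D=\partial+b$ we have $L=\frac12D^*D$. The functions $\tilde u_j=Du_j/\sqrt{2\varepsilon_j}$ form an orthonormal eigenbasis of

$$
\tilde L=\tfrac12DD^*=-\tfrac12\partial^2+\tfrac12(b^2+b').
$$

Hence $\varepsilon_1\ge1/(8\mu)$. The inequality $\|u\|_\infty^2\le\|u\|\|u'\|$ gives $\sum_{\varepsilon_j\le E}\tilde u_j(x)^2\lesssim\sqrt E$. Since $b^2\ge x^2-R^2$, each of these $\tilde u_j$ has at least half its mass in $x^2\le R^2+4E$. This proves the counting bound in (3.4).

Finally, $(u^2)'=2uDu-2bu^2$. On $|x|\le R/2$ we have $|b|\lesssim1/R$, and further out the last term has a favorable sign. So $\|u\|_\infty^2\lesssim\|u\|\|Du\|+\|u\|^2/R$. For $u\perp\phi$ the gap absorbs the second term, which proves the middle bound in (3.4).

## Appendix B: Estimates of the response kernels

Fix a real $h$ with $\|h\|=1$. A bound on $|p^{(j)}(x)|$ that is uniform in $h$ is a bound on $\|k_j(x,\cdot)\|$. We again take $x\ge0$. Functional calculus in (3.9) gives

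$$
\|h_*\|\le1,\qquad\|2\lambda Wq\|\le\min(1,\mu/s),\qquad s^2\!\int\lambda Wp'^2\le\lambda c\langle h_*,\chi_0h_*\rangle\le1. \tag{B1}
$$

The function $\Phi=q-isp$ solves $-\frac12\Phi''+b\Phi'+is\Phi=h_*$, and

$$
p''=2bp'-2q,\qquad p'''=2b'p'+2bp''-2q'. \tag{B2}
$$

*A global estimate.* We claim that, for every interval $I$,

$$
\|\Phi''\|\le2,\qquad|\Phi'|^2\lesssim\frac1{\sqrt s+\Lambda},\qquad s\|\Phi\|_{L^2(I)}\lesssim1+\Big(\int_I|b|\Big)^{1/2}. \tag{B3}
$$

By density we may assume $h_*\in C_c^\infty$. Put $Y=\Phi'$. Outside the support, $n(|\Phi|^2)'$ is increasing and integrable, so $\Phi$ is bounded. The equation $(nY)'=2isn\Phi$ then gives $Y=O(1/|x|)$. Therefore $\mathcal J=\frac12b|Y|^2+\mathrm{Re}(is\Phi\bar Y)$ vanishes at $\pm\infty$. Its derivative is

$$
\mathcal J'=\tfrac12b'|Y|^2+\tfrac12|Y'|^2+h_*\,\mathrm{Re}\,Y'.
$$

It follows that $\|Y'\|\le2$, $\int b'|Y|^2\le1$ and $|\mathcal J|\lesssim1$.

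The function $r=bY+is\Phi=h_*+Y'/2$ has $\|r\|\le2$. Since $\mathcal J=\mathrm{Re}(r\bar Y)-\frac12b|Y|^2$, we have $|b||Y|^2\lesssim1+|r||Y|$.

Let $M=|Y(x)|$. On the interval $I_0$ given by $|y-x|\le M^2/16$, we have $|Y(y)-Y(x)|\le M/2$. Averaging over the outer half of $I_0$ gives $|b(x)|M^2\lesssim1$. Since $x$ is arbitrary, the last claim of (B3) follows from $is\Phi=r-bY$.

On $I_0$ we now have $\int_{I_0}|b|\lesssim1$ and $\|\Phi\|_{L^2(I_0)}\gtrsim M^4$, so $M^4\lesssim1/s$. Finally, $\int b'|Y|^2\le1$ gives $M^4\lesssim R^2$. This proves (B3).

Because $\|\Phi''\|\le2$, Taylor's formula gives, for any interval $I$ of length $d$ within distance $2d$ of $x$,

$$
|q(x)|\lesssim d^{-1/2}\|q\|_{L^2(I)}+d^{3/2}. \tag{B4}
$$

For $s\ge\Lambda(x)^2$, take $d=\frac12s^{-1/2}$ and $I=[x-d,x]$. Then (B2) and (B3) give

$$
|q|+|p''|\lesssim s^{-3/4},\qquad|p'|\lesssim s^{-5/4},\qquad|p'''|\lesssim s^{-1/4}. \tag{B5}
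$$

*The function $q$ inside the cloud.* For $x\le R$ we claim

$$
|q(x)|\lesssim Q(x):=(s+\lambda m(x)+R^{-2})^{-3/4}. \tag{B6}
$$

Let $d=C_0(s+\lambda m(x))^{-1/2}$, with $C_0$ a large constant. If $d>R/4$, use $|q|\lesssim R^{3/2}$, which follows from $\int nq=0$ and $|q'|\lesssim\sqrt R$.

Otherwise take $I=[x-2d,x-d]$. On $I$, (A3) gives $m\ge Rd/2$, $m\gtrsim m(x)$ and $|b|\le2/d$.

- If $s\ge\lambda m(x)$, then (B3) gives $\|q\|_{L^2(I)}\lesssim d^2$.
- If $s<\lambda m(x)$, then $m^3\gtrsim C_0^2R^2$ on $I$. Hence $W=m-b'\ge m/2$ there, and (B1) gives the same bound.

Now (B4) proves (B6). Since $m\le R^2$, we also have $\int_0^\infty Q^2ds\lesssim\alpha/\sqrt m$.

*Outside the cloud.* Let $x\ge R$. Put $Q_R=Q(R)$, $\sigma=\sigma(x)$ and $Z=\sigma^{3/2}/x\gtrsim\sigma^{-3/2}$. Integrating the bound on $q'$ from (B3) gives, for $y\ge x$,

$$
|q(y)|\lesssim Q_R+Z+(y-x)\sigma^{-1/2}.
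$$

Insert this in the integrated forms of (B2),

$$
p'(x)=\frac2{n(x)}\int_x^\infty nq,\qquad p''(x)=\frac2{n(x)}\int_x^\infty n(q'-b'p').
$$

Use $n(y)/n(x)\le e^{-2b(x)(y-x)}$ and $b'(y)\le m(x)\lesssim x/\sigma$. Together with (B3), this gives

$$
|p'|\lesssim\min\Big(\frac{Q_R+Z}\sigma,\frac1{s\sqrt\sigma}\Big),\qquad|p''|\lesssim\sigma^{-3/2}+x\sigma^{-3}Q_R . \tag{B7}
$$

Integrate the squares in $s$, using (B5) for $p''$ when $s\ge\Lambda^2$. We obtain

$$
A_1\lesssim\alpha R^{-1/3}\sigma^{-2}+x^{-1},\qquad A_2\lesssim\sigma^{-1}+\alpha R^{-1/3}x^2\sigma^{-6}\lesssim\alpha/\sigma .
$$

*Derivatives inside the cloud.* We have $|p'(R)|\lesssim Q_RR^{-1/3}$, by (B7) for $s\le\Lambda(R)^2$ and by (B5) otherwise. For $x\le y<R$,

$$
Q(y)\lesssim Q(x)\Big[\frac{m(x)}{R(R-y)}\Big]^{3/4}.
$$

Also, $mQ$ is an increasing function of $m$. Hence

$$
|p'(x)|\le|p'(R)|+2\int_x^R|q|\lesssim Q/\Lambda,\qquad|p''(x)|\lesssim Q. \tag{B8}
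$$

Thus $A_2+\Lambda^2A_1\lesssim\alpha/\sqrt m$ for $x\le R$.

In both regions we have now proved the bounds on $A_1,A_2$ in (3.10), as well as $m\Lambda^2A_1\lesssim\alpha X$. With (A4), (A5), (B2) and (B3), they imply

$$
|v_\lambda''|A_1+\int_0^{X^2}\big(s^2\|k_1\|^2+\|k_3\|^2\big)ds\lesssim\alpha X,\qquad\Big|v_\lambda'\int_0^xA_2\Big|\lesssim\alpha X\ln\frac{2X}R . \tag{B9}
$$

The bound on $A_2'$ follows from $|A_2'|\le2\int_0^S\|k_2\|\|k_3\|\,ds$. Use Cauchy-Schwarz and (B9) below $X^2$, and (B5) above.

*High frequencies.* Let $s\ge X^2$, and let $G(x)=e^{-(1+i)\sqrt s|x|}/((1+i)\sqrt s)$ be the kernel of $(-\frac12\partial^2+is)^{-1}$. Then $\Phi=G*(h-2\lambda Wq-b\Phi')$. By (B1), (B3) and $|b(y)|\le|y|$,

$$
|\Phi'-G'*h|\lesssim Xs^{-3/4}.
$$

With (B2) and (B5), it follows that $k_1$ and $k_3$ differ in norm from $P_s'(x-\cdot)$ and $P_s'''(x-\cdot)$ by a relative amount $O(X/\sqrt s)$. Therefore

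$$
s^2\|k_1\|^2+\tfrac14\|k_3\|^2=s^{-1/2}+O(X/s). \tag{B10}
$$

*The diagonal term at $\lambda=0$.* In this case the kernel is

$$
k_1^0(x,y)=\frac{\phi(y)}{\phi(x)}\sum_j\frac{Du_j(x)\,u_j(y)}{\varepsilon_j^2+s^2}.
$$

The spectral bounds of Appendix A permit termwise differentiation in $y$. They also give the growth bound required for (2.7). We find

$$
\partial_yk_1^0(x,x)=2\,\mathrm{Re}\,(\tilde L+is)^{-1}(x,x)-2b\sum_j\frac{u_j\,Du_j}{\varepsilon_j^2+s^2}.
$$

Dyadic summation bounds the last sum by $C/(s+R^{-2})$, and the kernel of $(\tilde L+is)^{-1}$ by $Cs^{-1/2}$. For $s\ge X^2$, the resolvent identity with $G$ shows that the first term is $s^{-1/2}+O(X^2s^{-3/2})$. Hence

$$
\int_0^S\big|\partial_yk_1^0(x,x)-s^{-1/2}\big|\,ds\lesssim X\ln(SX). \tag{B11}
$$

*The diagonal term at $\lambda>0$.* As functions of $y$, the kernels satisfy $k_1=k_1^0-\lambda c\chi_0k_1$. Let $q_0$ be the function $q$ for $\lambda=0$ and the unit source $k_1/\|k_1\|$. Then

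$$
|\partial_y(k_1-k_1^0)(x,x)|\lesssim\mathcal R:=\lambda W\|k_1\|\big(|q_0'|+\Lambda|q_0|\big).
$$

For $s\ge X^2$, (B3) and (B5) give $\mathcal R\lesssim R^2s^{-3/2}$, whose integral is $O(R)$.

For $x\le R$, interpolate between the last bound in (B1) and (B8) on $[x-d,x]$. This gives

$$
|p'(x)|\lesssim d^{-1/2}s^{-1}(\lambda W)^{-1/2}+dQ
$$

for $d\le R/4$. For larger $d$ it follows directly from (B8). Optimizing in $d$ and using $Q\le(\lambda W)^{-3/4}$ gives $\lambda W\|k_1\|\lesssim R^{5/6}s^{-2/3}$. Also $\lambda W\Lambda\|k_1\|\lesssim\lambda mQ\lesssim R^{1/2}$. Thus

$$
\mathcal R\lesssim R^{5/6}s^{-11/12}+R^{1/2}s^{-3/4},
$$

whose integral over $s\le X^2$ is $O(R)$.

For $x\ge R$, (B7) gives $\mathcal R\lesssim\lambda m\min(Q_R+Z,\sqrt\sigma/s)(s^{-3/4}+Z)$. Here $\lambda mQ_R\lesssim R^{1/6}\lesssim\sqrt\sigma$ and $mZ\lesssim\sqrt\sigma$. Hence

$$
\mathcal R\lesssim\sqrt\sigma\,\big[s^{-3/4}+\min(X^{3/2},\sqrt\sigma/s)\big],
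$$

whose integral over $s\le X^2$ is $O(X\ln(2X))$.

So (B11) holds with $k_1$ in place of $k_1^0$. Together with (B9) and (B10), this proves the bound on $\Xi$ and completes (3.10).
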